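\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[tiny]{titlesec}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3 }#1}
\theoremstyle{named}
\newtheorem*{introtheorem}{Theorem}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Pc}{\mathcal{P}}
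\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\Top}{\mathbf{Top}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\qr}{qr}
\DeclareMathOperator*{\colim}{colim}

\title{Definability in Homotopy Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bardomiano Mart\'inez and Henry associate to a weak model category a first-order language whose formulas are invariant under homotopies and weak equivalences. We prove the converse for combinatorial weak model categories and for topological spaces: every invariant formula of ordinary infinitary logic with equality is equivalent to a formula of their language. We prove a finitary version, covering categories, bicategories, chain complexes, Kan complexes, quasi-categories and Segal spaces, and we determine the cardinals $\kappa\leq\lambda$ for which the converse holds within $L_{\lambda,\kappa}$. For arbitrary model categories the converse is false. We also show that the language depends only on the homotopy category.
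\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The theorem of Freyd \cite{Freyd} and Blanc \cite{Blanc} on the language of categories has two halves. The first says that a first-order formula which never tests two objects for equality is invariant under equivalence of categories. The second says that every invariant first-order formula can be rewritten in this form. For instance,
\[ \forall X,Y\in \mathrm{Ob},\ \bigl(X=Y \text{ or } \exists f\in\Hom(X,Y)\bigr) \]
is invariant, and here the offending equality can simply be deleted. The second half guarantees a repair even when nothing in the shape of the formula explains its invariance.

Bardomiano Mart\'inez and Henry \cite{BH} have extended the first half to any weak model category $\M$. The contexts of their \emph{homotopy language} are cofibrant objects, its quantifiers range over extensions along cofibrations, and it has no equality. They prove four invariance theorems. Truth is unaffected by homotopies of the parameters, and by weak equivalences of fibrant objects. The language itself is unaffected by weak equivalences of contexts, and by Quillen equivalences. They point out in their introduction that they have no counterpart of the second half.

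The goal of this paper is to supply that counterpart and to find its range of validity.

\subsection*{Overview}

An object $X$ of $\M$ gives an ordinary many-sorted structure, made of the sets $\Hom(B,X)$ and the precomposition maps between them. We call \emph{strict} the usual first-order formulas about this structure, with equality. For simplicial sets, these are the formulas that one writes with simplices, faces, degeneracies and the sign $=$. In Section~\ref{sec:def} we prove three definability theorems, stated precisely as Theorem~\ref{thm:main}.

\begin{introtheorem}[$1^{st}$ Definability]
In a combinatorial weak model category, and in topological spaces, a strict infinitary formula is homotopy invariant if and only if it is equivalent, on fibrant objects, to a formula of the homotopy language.
\end{introtheorem}

The proof is an explicit translation. We cover $X$ by a cell complex in which every cell that could be attached has been attached. The strict theory of this cover can then be computed in the homotopy language of $X$.

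The translation introduces large disjunctions, so one can ask whether a formula can be repaired without leaving the logic in which it was written. Call $\M$ \emph{finitely based} if it is locally finitely presentable and its cofibrations are generated by maps between finitely presentable objects. Its \emph{size} is the number of maps between finitely presentable objects.

\begin{introtheorem}[$2^{nd}$ Definability]
If $\M$ is finitely based and its fibrant objects are closed under ultraproducts, then every invariant finitary strict formula is equivalent to a finitary homotopy formula.
\end{introtheorem}

\begin{introtheorem}[$3^{rd}$ Definability]
Let $\kappa\leq\lambda$ be regular, with $\lambda$ uncountable. The corresponding statement for $L_{\lambda,\kappa}$ holds in all finitely based $\M$ of size less than $\lambda$ if and only if $\mu^\nu<\lambda$ for all $\mu<\lambda$ and $\nu<\kappa$.
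\end{introtheorem}

Thus the converse holds for $L_{\omega_1,\omega}$ and for $L_{(2^{\aleph_0})^+,\omega_1}$, and it can fail for $L_{\omega_1,\omega_1}$. The proof of the finitary theorem also gives a separation theorem, a Keisler--Shelah theorem up to weak equivalence, and the invariance of the \emph{finitary} language under suitable Quillen equivalences.

Before this, in Section~\ref{sec:lang}, we recall the language and strengthen the third and fourth invariance theorems of \cite{BH}.

\begin{introtheorem}[Homotopy Category]
Any equivalence of categories $\Ho(\M)\simeq\Ho(\N)$ identifies the homotopy languages of $\M$ and $\N$, whether or not it comes from Quillen functors.
\end{introtheorem}

Section~\ref{sec:ex} treats examples. For simplicial and bisimplicial sets the finitary translation is computable and needs no assumption on the fibrant objects. Section~\ref{sec:counter} contains the counterexamples. They prove the ``only if'' part of the third theorem, and show that we cannot delete the combinatoriality hypothesis from the first theorem, the ultraproduct hypothesis from the second, or the size hypothesis from the third.

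\subsection*{Further remarks}

The closest earlier result is Makkai's characterization of first-order logic with dependent sorts \cite{Makkai}, which contains the theorem of Freyd and Blanc and comes with interpolation theorems. His signatures have no operation symbols, and an equivalence is a span of very surjective maps of structures for the signature. For us the apex of the span has to be an object of $\M$, so it has to carry all the operations and satisfy all the equations. This is why we build it from cells.

Several ideas are borrowed. The plan of the finitary proof goes back to van Benthem's theorem on modal logic \cite{vB}, which was extended to $L_{\infty,\omega}$ in \cite{BvB}; see \cite{CDJ} for ultrapowers in logic without equality. Passing to a highly branching cover in order to eliminate non-invariant features is a method used in \cite{JW} and \cite{Otto}. Our cell complexes are a form of Lurie's good colimits \cite[A.1.5]{Lurie} and of the fat small object argument of \cite{MRV}. Reading quantifiers as factorizations in a category is the idea behind Freyd's diagrams \cite{Freyd} and the nested conditions of \cite{Rensink}. The counterexample of Section~\ref{sec:tree} adapts the inverse systems of \cite{Henkin} and \cite{HS} to a back-and-forth argument in the style of \cite{Karp}.

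The third theorem is sharp as a statement about all model categories. We do not decide whether a given familiar example, such as Kan complexes, satisfies the converse for $L_{\omega_1,\omega_1}$. Nor do we treat accessible model structures that are not combinatorial.

\section{The homotopy language and the strict language}\label{sec:lang}

\subsection{The two languages}

We use weak model categories as in \cite{Hen20} and \cite[Appendix C]{BH}; nothing is lost on first reading by thinking of Quillen model categories. A \emph{core} cofibration is a cofibration between cofibrant objects. The category $\Ho(\M)$ is the localization, at the weak equivalences, of the full subcategory of objects that are fibrant or cofibrant. Each of its objects is isomorphic to a fibrant one. If $A$ is cofibrant and $X$ is fibrant, every arrow $A\to X$ of $\Ho(\M)$ is the class $[v]$ of a map of $\M$. Moreover $[v_0]=[v_1]$ if and only if $v_0=p_0h$ and $v_1=p_1h$ for some $h:A\to PX$, where $p_0,p_1:PX\to X$ are the two trivial fibrations of a weak path object.

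Throughout, $\kappa$ and $\lambda$ are regular cardinals. As in \cite{BH}, large collections are handled with a Grothendieck universe. All formulas, and the cardinals $\kappa,\lambda$, are small.

\begin{definition}[\cite{BH}]
The \emph{homotopy formulas} $\Lc^\M_\lambda(A)$, in a cofibrant context $A$, are generated by negation, by conjunctions and disjunctions of fewer than $\lambda$ formulas (including the empty ones $\top,\bot$), and by the following rule. If $i:A\to B$ is a core cofibration and $\theta\in\Lc^\M_\lambda(B)$, then $\exists_i\theta\in\Lc^\M_\lambda(A)$.

For $v:A\to X$, the relation $X\vdash\theta(v)$ is defined by the usual clauses for the connectives and by
\[ X\vdash(\exists_i\theta)(v)\iff \text{there is } w:B\to X \text{ with } wi=v \text{ and } X\vdash\theta(w). \]
Two formulas are \emph{equivalent} if they agree whenever $X$ is fibrant. The boolean algebra of equivalence classes is $h\Lb^\M_\lambda(A)$.
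\end{definition}

Formulas admit substitution. Given $f:A\to A'$ between cofibrant objects and $\theta$ in context $A$, pushing out the quantifiers of $\theta$ gives a formula in context $A'$ which holds of $v$ exactly when $\theta$ holds of $vf$. This is why the operations above generate the whole initial algebra $\Lb^\M_\lambda$ of \cite[Section 2.4]{BH}.

\begin{definition}
Let $\Sc$ be an essentially small full subcategory of $\M$, which we identify with a skeleton. We write $|\Sc|$ for its number of morphisms. Consider the signature with a sort for each object of $\Sc$ and a unary function symbol for each morphism. An object $X\in\M$ is a structure for it, with $B$ interpreted as $\Hom(B,X)$ and morphisms acting by precomposition.

We write $L_{\lambda,\kappa}(\Sc)$ for the usual logic with equality on this signature, with conjunctions and disjunctions of size less than $\lambda$ and blocks of fewer than $\kappa$ quantifiers. Its formulas are called \emph{strict}, and their satisfaction is written $\models$. A strict formula \emph{in context $C$} has one free variable, of cofibrant sort $C$. It is \emph{invariant} if, for fibrant $X$, the truth of $X\models\phi(v)$ is unchanged by homotopies of $v$ and by composing $v$ with weak equivalences between fibrant objects.
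\end{definition}

A homotopy formula is a particular strict formula: read $(\exists_i\theta)(v)$ as $\exists w\,(wi=v\wedge\theta(w))$. The first two invariance theorems of \cite{BH} say that these strict formulas are invariant.

\subsection{The language depends only on the homotopy category}

For an arrow $v:A\to X$ of $\Ho(\M)$ with $A$ cofibrant, define $X\Vdash\theta(v)$ in the same way as $\vdash$, except that in the clause for $\exists_i$ we ask for an arrow $w$ of $\Ho(\M)$ with $w[i]=v$. This relation is clearly preserved by composing $v$ with an isomorphism of $\Ho(\M)$.

\begin{lemma}\label{lem:ho}
If $X$ is fibrant and $v:A\to X$ is a map of $\M$, then $X\vdash\theta(v)$ if and only if $X\Vdash\theta([v])$.
\end{lemma}

\begin{proof}
We use induction on $\theta$, and only quantifiers need attention. It suffices to show that if $i:A\to B$ is a core cofibration and $w:B\to X$ satisfies $[wi]=[v]$, then there is $w'$ with $[w']=[w]$ and $w'i=v$. Choose $h:A\to PX$ with $p_0h=wi$ and $p_1h=v$. Lifting $i$ against $p_0$ gives $H:B\to PX$ with $Hi=h$ and $p_0H=w$. Take $w'=p_1H$.
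\end{proof}

In particular homotopy formulas are invariant, and two of them are equivalent exactly when they agree for $\Vdash$.

\begin{theorem}\label{thm:ho}
Let $\M,\N$ be weak model categories and $\Phi:\Ho(\M)\to\Ho(\N)$ an equivalence of categories. Let $A\in\M$ and $A'\in\N$ be cofibrant, and let $u:A'\to\Phi A$ be an isomorphism. There is a unique isomorphism $h\Lb^\M_\lambda(A)\cong h\Lb^\N_\lambda(A')$, $\theta\mapsto\theta'$, such that for every arrow $v:A\to X$ of $\Ho(\M)$
\begin{equation}\label{eq:ho}
X\Vdash\theta(v)\iff \Phi X\Vdash\theta'(\Phi(v)u).
\end{equation}
\end{theorem}

\begin{proof}
We construct $\theta'$ by induction on $\theta$, for all $A'$ and $u$ at once. Connectives are translated by themselves. Let $\theta=\exists_i\sigma$ with $i:A\to B$. Compose $\Phi[i]u$ with an isomorphism from $\Phi B$ to a fibrant object, represent the result in $\N$, and factor it as a cofibration followed by a trivial fibration. This gives a core cofibration $i':A'\to B'$ and an isomorphism $u':B'\to\Phi B$ with $u'[i']=\Phi[i]u$. Let $\sigma'$ be the translation of $\sigma$ along $u'$, and put $\theta'=\exists_{i'}\sigma'$. The assignment $w\mapsto\Phi(w)u'$ is a bijection from the arrows $w:B\to X$ with $w[i]=v$ to the arrows $w':B'\to\Phi X$ with $w'[i']=\Phi(v)u$. This proves \eqref{eq:ho}.

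Up to isomorphism of its target, every arrow out of $A'$ has the form $\Phi(v)u$. So \eqref{eq:ho} determines the class of $\theta'$, and $\theta\mapsto\theta'$ is an injective morphism of $\lambda$-boolean algebras.

For surjectivity, take a quasi-inverse $\Psi$ and a natural isomorphism $\eta:\mathrm{Id}\to\Psi\Phi$. Translate a given $\theta'$ using $\Psi$ and $\bar u=\Psi(u^{-1})\eta_A$. Since $\Psi(\Phi(v)u)\bar u=\eta_Xv$, the resulting formula $\theta$ satisfies \eqref{eq:ho}.
\end{proof}

The third invariance theorem of \cite{BH} is the case $\Phi=\mathrm{Id}$. The fourth is the case where $\Phi$ is the derived functor of a left Quillen equivalence.

\begin{example}
Unbounded chain complexes over a field have the same homotopy category as graded vector spaces, with the model structure whose weak equivalences are the isomorphisms. So the two have the same language. No zigzag of Quillen equivalences connects them, since suspension is invertible in the first and zero in the second.
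\end{example}

\section{The definability theorems}\label{sec:def}

\subsection{Statement of the theorems}

A map is \emph{$I$-injective} if it has the right lifting property against a set of maps $I$. We say that $I$ \emph{generates the cofibrations} of a cocomplete weak model category if the cofibrations are the retracts of transfinite composites of pushouts of maps of $I$, and every $I$-injective map with fibrant target is a trivial fibration. The second condition is automatic in a Quillen model category, and such a set exists in every combinatorial weak model category \cite[Section 2]{Hen23}.

If $\M$ is locally $\kappa$-presentable, $\M_\kappa$ denotes the full subcategory of $\kappa$-presentable objects, and $\Lc^\M_{\lambda,\kappa}$ consists of the formulas of $\Lc^\M_\lambda$ in which all contexts belong to $\M_\kappa$. The formulas of $\Lc^\M_{\omega,\omega}$ and $L_{\omega,\omega}(\M_\omega)$ are called \emph{finitary}.

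\begin{definition}
A weak model category $\M$ is \emph{finitely based} if it is locally finitely presentable and a set of maps of $\M_\omega$ generates its cofibrations. Its \emph{size} is $|\M_\omega|$. It has \emph{$(\lambda,\kappa)$-definability} if every invariant formula of $L_{\lambda,\kappa}(\M_\kappa)$, in a cofibrant context $C\in\M_\kappa$, is equivalent on fibrant objects to a formula of $\Lc^\M_{\lambda,\kappa}(C)$.
\end{definition}

Following \cite{Lurie}, we write $\kappa\ll\lambda$ if $\mu^\nu<\lambda$ for all $\mu<\lambda$ and $\nu<\kappa$. Ultraproducts in $\M$ are recalled in Section~\ref{sec:fin}.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{itemize}
\item \textbf{$1^{st}$ definability theorem:} Let $\M$ be a combinatorial weak model category, or $\Top$ with the Quillen model structure. A strict formula in a cofibrant context $C$, with arbitrary objects of $\M$ as sorts, is invariant if and only if it is equivalent on fibrant objects to a formula of $\Lc^\M_\lambda(C)$ for some $\lambda$.
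\item \textbf{$2^{nd}$ definability theorem:} A finitely based weak model category whose fibrant objects are closed under ultraproducts has $(\omega,\omega)$-definability.
\item \textbf{$3^{rd}$ definability theorem:} Let $\kappa\leq\lambda$, with $\lambda$ uncountable. Every finitely based weak model category of size less than $\lambda$ has $(\lambda,\kappa)$-definability if and only if $\kappa\ll\lambda$.
\end{itemize}
\end{theorem}

The proofs that invariant formulas are definable will only use invariance under trivial fibrations between fibrant objects.

\subsection{Fat cell complexes}

Fix a cocomplete $\M$, a set $I$ generating its cofibrations, and $\kappa$. In this section a set of cells is \emph{small} if it has fewer than $\kappa$ elements. Cofibrations need not be monomorphisms, so we record explicitly on which cells each cell depends.

\begin{definition}
A \emph{complex over $C$} is a well-ordered set $J$ of \emph{cells}, with the following data given by recursion on $k\in J$:
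\begin{enumerate}
\item a map $i_k:D_k\to E_k$ of $I$;
\item a small closed set $s(k)$ of predecessors of $k$, the \emph{support} of $k$;
\item an attaching map $D_k\to Z_{s(k)}$.
\end{enumerate}
Here $F\subseteq J$ is \emph{closed} if it contains the support of each of its elements, and $Z_F$ is obtained from $C$ by attaching the cells of $F$ in increasing order. We write $Z$ for $Z_J$, and $z:C\to Z$ for the canonical map.
\end{definition}

\begin{observation}\label{obs:cells}
A map $Z_F\to X$ is a map $C\to X$ together with maps $E_k\to X$, for $k\in F$, each of which restricts on $D_k$ to the composite $D_k\to Z_{s(k)}\to X$ determined by the earlier ones. Two facts follow. If $F\subseteq G$ are closed, then $Z_G$ is obtained from $Z_F$ by attaching the cells of $G\setminus F$ in order. And $F\mapsto Z_F$ sends directed unions to colimits.

Unions and intersections of closed sets are closed, and each $s(k)\cup\{k\}$ is small and closed. Hence $Z$ is the $\kappa$-directed colimit of the $Z_F$ with $F$ small and closed.
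\end{observation}

\begin{definition}
A \emph{$\kappa$-basis} is an essentially small full subcategory $\Sc\subseteq\M$, closed under isomorphisms and $\kappa$-small colimits and containing the maps of $I$, such that for all $B,C\in\Sc$ and every complex $Z$ over $C$ the map
\[ \colim_{F\text{ small, closed}}\Hom(B,Z_F)\longrightarrow\Hom(B,Z) \]
is bijective.
\end{definition}

\begin{example}\label{ex:basis}
If $\M$ is locally $\kappa$-presentable and $I$ lies in $\M_\kappa$, then $\M_\kappa$ is a $\kappa$-basis. In $\Top$, with $I$ the inclusions of spheres in disks and $\kappa>2^{\aleph_0}$, the spaces with fewer than $\kappa$ points form a $\kappa$-basis. Indeed, the $Z_F$ are a $\kappa$-directed family of subspaces covering $Z$.
\end{example}

Fix a $\kappa$-basis $\Sc$ and a cofibrant $C\in\Sc$.

\begin{definition}
A complex $Z$ over $C$, equipped with a map $p:Z\to X$, is \emph{fat} if for every small closed $F$ and every commutative square
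\[\begin{tikzcd}
D \ar[r] \ar[d,"i"'] & Z_F \ar[d,"p|_F"] \\
E \ar[r] & X
\end{tikzcd}\]
with $i\in I$, there is a cell $k$ such that $s(k)=F$, $i_k=i$, the attaching map of $k$ is the top arrow, and $p$ restricts on $E_k$ to the bottom arrow.
\end{definition}

\begin{lemma}\label{lem:fat}
Any complex with a map to $X$ can be made fat by adding cells after the existing ones and extending the map. If $(Z,p)$ is fat, then $p$ is $I$-injective.
\end{lemma}

\begin{proof}
Proceed in $\kappa$ stages. At each stage, add one cell for each square as above in which $F$ consists of cells already present. By regularity, every small closed set of the final complex is present at some stage. For the second claim, any map $D\to Z$ factors through some $Z_F$ with $F$ small, and the corresponding cell solves the lifting problem.
\end{proof}

For a cofibrant $A\in\Sc$, an \emph{extension} of $A$ is a transfinite composite $j:A\to A'$ of fewer than $\kappa$ pushouts of maps of $I$. It is a core cofibration, and $A'\in\Sc$. Let $\Ext(A)$ be a set of representatives of the extensions up to isomorphism under $A$. Call a map $a:A\to Z$ \emph{good} if it is an isomorphism $A\cong Z_F$ followed by the canonical map, for some small closed $F$.

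\begin{lemma}\label{lem:good}
Let $p:Z\to X$ be fat, $a:A\to Z$ good, and $B\in\Sc$.
\begin{enumerate}
\item For every $y:B\to Z$ there are $j:A\to A'$ in $\Ext(A)$, a good $a':A'\to Z$, and $c:B\to A'$, with $a'j=a$ and $a'c=y$.
\item If $b,b':B\to A$ satisfy $ab=ab'$, there are $j\in\Ext(A)$ and a good $a'$ with $a'j=a$ and $jb=jb'$.
\item If $j:A\to A'$ is an extension and $x':A'\to X$ satisfies $x'j=pa$, there is a good $a':A'\to Z$ with $a'j=a$ and $pa'=x'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $A$ with $Z_F$. For small closed $G\supseteq F$, the map $Z_F\to Z_G$ is an extension. So (1) and (2) are the surjectivity and the injectivity in the definition of a basis.

For (3), write $j$ as the composite of a chain $(A_\beta)_{\beta\leq\delta}$, with $\delta<\kappa$. We construct increasing small closed sets $F_\beta$, starting from $F_0=F$, and compatible isomorphisms $A_\beta\cong Z_{F_\beta}$ over $X$. At limits we take unions. At a successor, $A_{\beta+1}$ is obtained by attaching one cell to $Z_{F_\beta}$, and $x'$ completes the attaching map to a square as in the definition of fatness. Let $k$ be the corresponding cell. Since $s(k)=F_\beta$ consists of predecessors of $k$, we have $k\notin F_\beta$. Hence $F_{\beta+1}=F_\beta\cup\{k\}$ has the required property.
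\end{proof}

\subsection{The translation}

Assume that $\lambda$ is uncountable and $\lambda>|\Sc|$.

\begin{construction}\label{con:flat}
Let $\phi$ be a formula of $L_{\lambda,\kappa}(\Sc)$ and $A\in\Sc$ a cofibrant object. Let $b$ assign to each free variable of $\phi$, of sort $B$ say, a map $B\to A$. Then each term $t$ has a value $t(b)$, which is a map to $A$. We define $\phi[A,b]\in\Lc^\M_\lambda(A)$ by recursion on $\phi$. The operation commutes with negations, conjunctions and disjunctions. We read $\forall$ as $\neg\exists\neg$, and put
\begin{align*}
(t=t')[A,b]&=\bigvee_{\substack{j\in\Ext(A)\\ j\,t(b)=j\,t'(b)}}\exists_j\top,\\
(\exists\vec y\,\phi)[A,b]&=\bigvee_{(j:A\to A')\in\Ext(A)}\ \bigvee_{c}\ \exists_j\bigl(\phi[A',(jb,c)]\bigr).
\end{align*}
Here $c$ ranges over the assignments of maps into $A'$ to the variables $\vec y$. Such an assignment is a single map out of the coproduct of their sorts, which lies in $\Sc$. So these disjunctions have fewer than $\lambda$ terms.

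For $\phi$ in context $C$, we put $\phi^\flat=\phi[C,\mathrm{id}_C]$. All its contexts belong to $\Sc$.
\end{construction}

\begin{proposition}\label{prop:flat}
Let $p:Z\to X$ be a fat complex over $C$. For every good $a:A\to Z$,
\[ Z\models\phi(ab)\iff X\vdash\phi[A,b](pa). \]
In particular $Z\models\phi(z)$ if and only if $X\vdash\phi^\flat(pz)$.
\end{proposition}

\begin{proof}
We use induction on $\phi$, for all $a$ and $b$ at once. Connectives are immediate, and we refer to the three parts of Lemma~\ref{lem:good}.

Suppose $a\,t(b)=a\,t'(b)$. Part (2) gives $j$ equalizing $t(b)$ and $t'(b)$, and $a'$ with $a'j=a$. Then $pa'$ witnesses $(\exists_j\top)(pa)$. Conversely, suppose $j$ equalizes the two terms and $pa$ extends along $j$. By (3), $a$ factors through $j$, so $a\,t(b)=a\,t'(b)$.

Suppose $Z\models\exists\vec y\,\phi(ab,\vec y)$. Applying (1) to the coproduct of the sorts of $\vec y$, we get $j$, $c$ and a good $a'$ with $a'j=a$ and $Z\models\phi(a'jb,a'c)$. By induction, $pa'$ satisfies $\phi[A',(jb,c)]$, and it extends $pa$. Conversely, suppose some $x'$ with $x'j=pa$ satisfies $\phi[A',(jb,c)]$. By (3), $x'=pa'$ for a good $a'$ with $a'j=a$. By induction, $Z\models\phi(ab,a'c)$.
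\end{proof}

\begin{corollary}\label{cor:flat}
If $\phi\in L_{\lambda,\kappa}(\Sc)$, in context $C$, is invariant under trivial fibrations between fibrant objects, then $\phi$ and $\phi^\flat$ agree on fibrant objects.
\end{corollary}

\begin{proof}
Let $x:C\to X$ with $X$ fibrant. Starting from the complex with no cells, Lemma~\ref{lem:fat} gives a fat $p:Z\to X$ with $pz=x$. It is a trivial fibration, and so $Z$ is fibrant. Thus $X\models\phi(x)$ is equivalent to $Z\models\phi(z)$, and hence to $X\vdash\phi^\flat(x)$.
\end{proof}

\begin{proof}[Proof of the $1^{st}$ definability theorem]
Homotopy formulas are invariant by Lemma~\ref{lem:ho}. Conversely, a strict formula involves only a set of sorts. By Example~\ref{ex:basis}, it lies in $L_{\lambda,\kappa}(\Sc)$ for some $\kappa$-basis $\Sc$ and some uncountable $\lambda>|\Sc|$. Apply Corollary~\ref{cor:flat}.
\end{proof}

\begin{proof}[Proof of the $3^{rd}$ definability theorem, ``if'' part]
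Suppose first that $\kappa<\lambda$. By Corollary~\ref{cor:flat}, it is enough to show $|\M_\kappa|<\lambda$. For $\kappa=\omega$ this is the hypothesis. Otherwise put $\tau=(|\M_\omega|+\kappa)^{<\kappa}$. Then $\tau<\lambda$, because $\kappa\ll\lambda$ and $\lambda$ is regular.

Every object of $\M$ is a directed colimit of finitely presentable objects, and so a $\kappa$-directed colimit of colimits of $\kappa$-small directed diagrams in $\M_\omega$. Every $\kappa$-presentable object is therefore a retract of the colimit of such a diagram. There are at most $\tau$ such diagrams. A finitely presentable object has at most $|\M_\omega|+\kappa$ maps to one of their colimits, so there are at most $\tau$ maps between two of these colimits. Retracts are determined by idempotents, and we get $|\M_\kappa|\leq\tau$.

If $\kappa=\lambda$, then $\kappa$ is inaccessible. A formula has fewer than $\kappa$ subformulas, and each of its sorts is $\kappa'$-presentable for some regular $\kappa'<\kappa$. So it lies in $L_{\lambda,\kappa'}(\M_{\kappa'})$ for a single regular $\kappa'<\kappa$, and the first case applies.
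\end{proof}

The ``only if'' part is Theorem~\ref{thm:tree} below.

\subsection{The finitary language}\label{sec:fin}

Now let $\M$ be finitely based, $\kappa=\omega$ and $\Sc=\M_\omega$. By Gabriel--Ulmer duality \cite{AR}, $\M$ is equivalent to the category of functors $\M_\omega^{op}\to\mathbf{Set}$ that preserve finite limits, and these form an elementary class of structures. Filtered colimits and products are computed sort by sort. The same is then true of the ultraproduct $\colim_{S\in\U}\prod_{n\in S}X_n$, for $\U$ an ultrafilter.

We use the compactness theorem, \L o\'s's theorem and the elementary chain theorem \cite{CK}. We also use the Keisler--Shelah theorem \cite{Shelah}: two elementarily equivalent structures have isomorphic ultrapowers with respect to some ultrafilter.\footnote{For many-sorted structures, apply the theorem to the disjoint union of the sorts and an infinite set, with predicates for the sorts and for the graphs of the functions.} Finitary homotopy formulas are finitary strict formulas, so these results apply to them.

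Fix a cofibrant $C\in\M_\omega$. A \emph{pointed object} is a pair $(X,x:C\to X)$. Two pointed objects are \emph{connected} if some pointed object has an $I$-injective map to each of them, preserving the point.

Let $Z$ be a complex over $C$. Call maps $u:Z\to X$ and $v:Z\to Y$ \emph{matched} if, for every finite closed $F$, the restrictions $u|_F$ and $v|_F$ satisfy the same formulas of $\Lc^\M_{\omega,\omega}(Z_F)$. This is unaffected by composing $u$ or $v$ with an elementary embedding.

\begin{lemma}\label{lem:step}
Let $u$ and $v$ be matched. Let $Z'$ be obtained from $Z$ by adding cells, and let $u':Z'\to X$ extend $u$. Then there are an elementary extension $Y'$ of $Y$ and a map $v':Z'\to Y'$ extending $v$, such that $u'$ and $v'$ are matched.
\end{lemma}

\begin{proof}
Let $J\subseteq J'$ be the sets of cells. Add to the elementary diagram of $Y$ a constant $c_F$ of sort $Z'_F$ for each finite closed $F\subseteq J'$, and the following axioms:
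\begin{enumerate}
\item $c_G$ restricts to $c_F$, for $F\subseteq G$;
\item $c_F=v|_F$, for $F\subseteq J$;
\item $\theta(c_F)$, for each finitary homotopy formula $\theta$ with $X\vdash\theta(u'|_F)$.
\end{enumerate}
A model of this theory is an elementary extension $Y'$ with a cocone defining $v'$. The maps $u'$ and $v'$ are matched, because the language is closed under negation.

Consider finitely many axioms. Let $G$ be a finite closed set containing all the sets that they mention, and put $G_0=G\cap J$. Let $\theta$ be the conjunction of the chosen axioms of type (3), substituted into the context $Z'_G$. The map $j:Z_{G_0}\to Z'_G$ is a core cofibration in $\M_\omega$, and $u'|_G$ witnesses $X\vdash(\exists_j\theta)(u|_{G_0})$. As $u$ and $v$ are matched, there is $w:Z'_G\to Y$ satisfying $\theta$ with $wj=v|_{G_0}$. Setting $c_F=w|_F$ satisfies the chosen axioms in $Y$. We conclude by compactness.
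\end{proof}

\begin{proposition}\label{prop:ks}
If $(X,x)$ and $(Y,y)$ satisfy the same finitary homotopy formulas, then for some ultrafilter their ultrapowers are connected.
\end{proposition}

\begin{proof}
We build elementary chains $(X_n)$ and $(Y_n)$, increasing complexes $Z^n$ over $C$, and compatible matched pairs $u_n:Z^n\to X_n$, $v_n:Z^n\to Y_n$. Start from $Z^0=C$ with the maps $x$ and $y$. For even $n$, put $X_{n+1}=X_n$, use Lemma~\ref{lem:fat} to extend $u_n$ to an $I$-injective map $u_{n+1}:Z^{n+1}\to X_{n+1}$, and get $Y_{n+1}$ and $v_{n+1}$ from Lemma~\ref{lem:step}. For odd $n$, exchange the two sides.

In the colimit we obtain pointed maps $X'\leftarrow Z\to Y'$, where $X'$ and $Y'$ are elementary extensions of $X$ and $Y$. Both maps are $I$-injective. Indeed, a lifting problem against a map of $\M_\omega$ comes from some finite stage, and can be solved at one of the next two stages.

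Treat the points as constants. By the Keisler--Shelah theorem, $X^\U\cong X'^{\,\U}$ for some $\U$. Applying it again, $(Y^\U)^{\U'}\cong(Y'^{\,\U})^{\U'}$ for some $\U'$. An iterated ultrapower is an ultrapower for the product ultrafilter, and ultrapowers of $I$-injective maps are $I$-injective. So the iterated ultrapower of $Z$ connects those of $X$ and $Y$.
\end{proof}

\begin{theorem}[Separation]\label{thm:sep}
Let $K_0$ and $K_1$ be classes of pointed objects, each closed under ultraproducts, such that no member of $K_0$ is connected to a member of $K_1$. Then some finitary homotopy formula is true on $K_0$ and false on $K_1$.
\end{theorem}

\begin{proof}
Suppose not. For each finite set $\Theta$ of finitary homotopy formulas in context $C$, some $X_\Theta\in K_0$ and $Y_\Theta\in K_1$ agree on $\Theta$, since otherwise a boolean combination of $\Theta$ would separate the classes. Take an ultrafilter containing $\{\Theta:\theta\in\Theta\}$ for every $\theta$. The two ultraproducts lie in $K_0$ and $K_1$, and satisfy the same finitary homotopy formulas. Proposition~\ref{prop:ks} gives a contradiction.
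\end{proof}

\begin{proof}[Proof of the $2^{nd}$ definability theorem]
Let $K_0$ and $K_1$ consist of the fibrant pointed objects satisfying $\phi$ and $\neg\phi$ respectively. They are closed under ultraproducts. A span connecting two fibrant objects consists of trivial fibrations between fibrant objects, so by invariance it cannot connect $K_0$ to $K_1$. Apply Theorem~\ref{thm:sep}.
\end{proof}

\begin{corollary}
Under the hypotheses of the $2^{nd}$ definability theorem, two fibrant objects satisfy the same finitary homotopy sentences if and only if, for some ultrafilter, their ultrapowers are isomorphic in $\Ho(\M)$.
\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop:ks} with $C=0$. The other follows from \L o\'s's theorem and Lemma~\ref{lem:ho}.
\end{proof}

The translation of Theorem~\ref{thm:ho} uses fibrant replacements, so it does not keep contexts finitely presentable. Separation allows us to repair this.

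\begin{corollary}\label{cor:quillen}
Let $F:\M\rightleftarrows\N:G$ be a Quillen equivalence between finitely based weak model categories. Assume that $G$ preserves filtered colimits and that the fibrant objects of $\N$ are closed under ultraproducts. Then for each cofibrant $C\in\M_\omega$, the functor $F$ induces a bijection between $\Lc^\M_{\omega,\omega}(C)$ and $\Lc^\N_{\omega,\omega}(FC)$, both taken up to equivalence.
\end{corollary}

\begin{proof}
The functor $F$ preserves finitely presentable objects and cofibrations, so it acts on finitary formulas. By adjunction, $Y\vdash(F\theta)(\tilde v)$ if and only if $GY\vdash\theta(v)$, where $\tilde v$ is the transpose of $v$. On $h\Lb_\omega$ this action is the bijection of the fourth invariance theorem. So it is injective, and every finitary $\psi$ in context $FC$ is equivalent to $F\theta_0$ for some $\theta_0$, possibly with large contexts.

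Let $K_0$ consist of the pointed objects isomorphic to some $(GY,v)$ with $Y$ fibrant and $Y\vdash\psi(\tilde v)$. Define $K_1$ likewise with $\neg\psi$. Both classes are closed under ultraproducts, which $G$ preserves. Their members are fibrant and the invariant formula $\theta_0$ separates them, so no member of $K_0$ is connected to a member of $K_1$. Theorem~\ref{thm:sep} gives a finitary $\theta$ separating them, and $F\theta$ is equivalent to $\psi$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Categories, bicategories and chain complexes}

If the fibrant objects are characterized by lifting properties against maps between finitely presentable objects, then they are closed under ultraproducts, by \L o\'s's theorem. The $2^{nd}$ definability theorem therefore applies to the following examples from \cite[Section 3]{BH}: categories, $2$-categories, bicategories, bounded and unbounded chain complexes over any ring, and the two Reedy structures describing functors and isofibrations. In each case a variable of finitely presentable sort amounts to a finite tuple subject to finitely many equations. So $L_{\omega,\omega}(\M_\omega)$ is the usual first-order language of these structures. For categories we recover the theorem of Freyd and Blanc.

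These examples have countable size, provided that the ring is countable. They then have $(\lambda,\omega)$-definability for every $\lambda$.

\subsection{Kan complexes, quasi-categories and Segal spaces}

Here Construction~\ref{con:flat} can be made finite, and compactness is not needed.

\begin{theorem}
There is a computable translation $\phi\mapsto\phi^\flat$ from finitary strict formulas about simplicial sets to finitary homotopy formulas, which does not increase the quantifier rank and has the following property. For every model structure whose cofibrations are the monomorphisms, every invariant $\phi$ agrees with $\phi^\flat$ on fibrant objects. The same holds for bisimplicial sets.
\end{theorem}

\begin{proof}
Let $I$ be the usual set of boundary inclusions. The extensions of a finite object are then its monomorphisms into finite objects. We modify Construction~\ref{con:flat} in two ways. The formula $(t=t')[A,b]$ is now $\top$ if $t(b)=t'(b)$, and $\bot$ otherwise. In the clause for $\exists$, we keep only the pairs $(j,c)$ that are jointly surjective. Then $A'$ is a quotient of the coproduct of $A$ and the sorts of $\vec y$. A finite object has finitely many quotients, each determined by the identifications that it makes in a known finite range of degrees. So the disjunction is finite and can be listed.

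Now repeat the proof of Proposition~\ref{prop:flat}, calling good \emph{every} monomorphism $a:A\to Z$ with $A$ finite. The case of equations is trivial. Part (1) of Lemma~\ref{lem:good} holds with $(j,c)$ jointly surjective, by taking for $A'$ the union of the images of $a$ and $y$. For part (3), factor $a$ through some finite $Z_F$, and apply the original part (3) to the extension $Z_F\to Z_F\sqcup_AA'$. This embeds the pushout in $Z$ over $X$, and $A'$ embeds in the pushout. We conclude as in Corollary~\ref{cor:flat}.
\end{proof}

Thus a single translation serves for Kan complexes, quasi-categories and all their left Bousfield localizations. Another serves for Segal spaces and complete Segal spaces.

\begin{example}
Simplicial categories with the Bergner model structure are finitely based, and their fibrant objects are those enriched in Kan complexes. The homotopy coherent nerve is a right Quillen equivalence to the Joyal model structure \cite[2.2.5.1]{Lurie}. It preserves filtered colimits, because each $\mathfrak{C}[\Delta^n]$ is finitely presentable. By Corollary~\ref{cor:quillen}, the finitary homotopy sentences about quasi-categories and about Kan-enriched categories have the same expressive power.
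\end{example}

\section{Counterexamples}\label{sec:counter}

All the examples in this section are complete and cocomplete Quillen model categories.

\subsection{The condition on the cardinals}\label{sec:tree}

\begin{theorem}\label{thm:tree}
Let $\kappa\leq\lambda$, and suppose that $\kappa\ll\lambda$ fails. There is a finitely based combinatorial model category $\M$ of size less than $\lambda$, with all objects fibrant, and an invariant sentence of $L_{\lambda,\kappa}(\M_\omega)$ which is not equivalent to any sentence of $\Lc^\M_\lambda$, whatever the size of its contexts.
\end{theorem}

The sentence will say that an inverse system, indexed by an unspecified branch of a tree, has a non-empty limit. A homotopy formula has too few contexts to anticipate every branch.

Let $\nu$ be the least cardinal such that $\mu^\nu\geq\lambda$ for some $\mu<\lambda$, and fix such a $\mu$. Then $\omega\leq\nu<\kappa$. Let $T$ be the tree of sequences of elements of $\mu$ of length less than $\nu$. By minimality of $\nu$ and regularity of $\lambda$, we have $|T|<\lambda$. The tree has at least $\lambda$ branches $r\in\mu^\nu$. We write $|t|$ for the length of $t$, and $t|\alpha$ for its restriction to $\alpha$.

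\begin{construction}
An object $X$ of $\M$ consists of a presheaf $\bar X=(X_t)_{t\in T}$ on $T$, a set $X_*$, and an injection $e_t:X_t\to X_*$ for each $t$. No compatibility is imposed on the $e_t$. Morphisms are families of functions commuting with the restrictions and with the $e_t$. This is the category of models of a finitary universal Horn theory with $|T|$ symbols. So it is locally finitely presentable, of size at most $|T|$.

Let $R_t$ represent $X\mapsto X_t$, and let $I$ consist of the maps $0\to R_t$ and $R_t\sqcup R_t\to R_t$. The $I$-injective maps are those inducing an isomorphism on $\bar X$. Take these as the weak equivalences, let $I$ generate the cofibrations, and let every map be a fibration. A trivial cofibration lifts against itself and so is invertible. The model category axioms follow.

The functor $X\mapsto\bar X$ has a fully faithful left adjoint $\Lambda$, given by $(\Lambda P)_*=\coprod_tP_t$. If $A$ is cofibrant, the counit $\Lambda\bar A\to A$ is a trivial fibration and so has a section. The resulting idempotent of $\Lambda\bar A$ is the identity on $\bar A$, hence is the identity. Thus $A\cong\Lambda\bar A$, and
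\begin{equation}\label{eq:bar}
\Hom(A,X)=\Hom(\bar A,\bar X)\qquad\text{for $A$ cofibrant.}
\end{equation}
\end{construction}

Let $\phi$ be the conjunction of the sentence ``for each $\alpha<\nu$, at most one $X_t$ with $|t|=\alpha$ is non-empty'' with
\[ \exists(u_\alpha\in X_*)_{\alpha<\nu}\ \bigwedge_{\alpha\leq\beta<\nu}\ \bigvee_{|t|=\beta}\ \exists y\in X_t\ \bigl(e_t(y)=u_\beta\ \wedge\ e_{t|\alpha}(y|\alpha)=u_\alpha\bigr), \]
where $y|\alpha\in X_{t|\alpha}$ is the restriction of $y$. This is a sentence of $L_{\lambda,\kappa}(\M_\omega)$. Since the $e_t$ are injective, it says that the non-empty $X_t$ lie along one branch $r$ and that $\lim_{\alpha<\nu}X_{r|\alpha}$ is non-empty. This depends only on $\bar X$, so $\phi$ is invariant.

\begin{construction}\label{con:henkin}
Fix an ordinal $\rho$. For $\alpha<\nu$, let $H_\alpha$ be the set of finite sequences
\[ h=((\beta_0,\xi_0),\dots,(\beta_n,\xi_n)),\qquad \beta_0<\dots<\beta_n<\nu,\quad \rho\geq\xi_0>\dots>\xi_n, \]
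of pairs of ordinals in which $\beta_n$ is the first $\beta_i$ exceeding $\alpha$. Put $\rk(h)=\xi_n$. For $\alpha'\leq\alpha$, let $h|\alpha'$ be the unique initial segment of $h$ lying in $H_{\alpha'}$. This makes $(H_\alpha)$ an inverse system.

Let $W_\alpha$ be the $\mathbb{F}_2$-vector space with basis $H_\alpha$. For $\epsilon=0,1$, let $W^\epsilon_\alpha$ be the set of vectors whose coefficients sum to $\epsilon$. The linear extensions of the restriction maps make $W^0$ and $W^1$ into inverse systems of sets.
\end{construction}

\begin{lemma}\label{lem:henkin}
\leavevmode
\begin{enumerate}
\item If $h\in H_\gamma$, $\xi<\rk(h)$ and $\gamma\leq\gamma'<\nu$, there is $h'\in H_{\gamma'}$ with $h'|\gamma=h$ and $\rk(h')\geq\xi$.
\item The limit of $W^0$ is non-empty, and the limit of $W^1$ is empty.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $h'=h$ if $\beta_n>\gamma'$, and otherwise append $(\gamma'+1,\xi)$ to $h$.

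For (2), the zero vectors give an element of $\lim W^0$. Suppose $(w_\alpha)\in\lim W^1$. The $w_\alpha$ are non-zero. Among the basis elements occurring in them, choose one of least rank, say $h$ occurring in $w_\alpha$, with last entry $(\beta,\xi)$. As $w_\beta$ restricts to $w_\alpha$, some $h'$ occurring in $w_\beta$ has $h'|\alpha=h$. Since $h\notin H_\beta$, the sequence $h'$ is strictly longer than $h$. Then $\rk(h')<\rk(h)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $\psi\in\Lc^\M_\lambda(0)$. It has fewer than $\lambda$ subformulas. The \emph{support} of a context $A$ is the downward closed set $\{t:A_t\neq\emptyset\}$. Choose a branch $r$, viewed as the set of its proper initial segments, which is not the support of any context occurring in $\psi$. If such a context has support contained in $r$, then all the elements of its support have length at most some $\gamma<\nu$. We then say that it is \emph{bounded by $\gamma$}.

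Write $\qr$ for the ordinal quantifier rank, and apply Construction~\ref{con:henkin} with $\rho=\qr(\psi)$. Let $X^\epsilon$ be the image under $\Lambda$ of the presheaf equal to $W^\epsilon_\alpha$ at $r|\alpha$ and empty off $r$. By Lemma~\ref{lem:henkin}(2), $\phi$ holds in $X^0$ and fails in $X^1$. We show that $\psi$ does not distinguish them.

If $A$ is bounded by $\gamma$ and $h\in H_\gamma$, then adding $h|\alpha$ at each level $\alpha\leq\gamma$ gives, by \eqref{eq:bar}, a bijection $a\mapsto a+h$ from $\Hom(A,X^0)$ to $\Hom(A,X^1)$. We claim that for every subformula $\theta$ of $\psi$ whose context is bounded by $\gamma$, and every $h\in H_\gamma$ with $\rk(h)\geq\qr(\theta)$,
\[ X^0\vdash\theta(a)\iff X^1\vdash\theta(a+h). \]
We use induction on $\theta$. Connectives are immediate, so let $\theta=\exists_i\sigma$ with $i:A\to B$. If the support of $B$ is not contained in $r$, then $B$ has no map to $X^0$ or $X^1$, and both sides are false. Otherwise $B$ is bounded by some $\gamma'\geq\gamma$. By Lemma~\ref{lem:henkin}(1), there is $h'\in H_{\gamma'}$ with $h'|\gamma=h$ and $\rk(h')\geq\qr(\sigma)$. Then $w\mapsto w+h'$ is a bijection from the extensions of $a$ along $i$ to those of $a+h$. By induction it preserves and reflects $\sigma$, which proves the claim.

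Taking $\theta=\psi$, $\gamma=0$ and $h=((1,\rho))$ finishes the proof, and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\subsection{The hypotheses on the model category}

The remaining examples come from one construction, which adjoins to a category a truth value that the homotopy language cannot see.

\begin{construction}\label{con:hidden}
Let $\V$ be complete and cocomplete. Let $\Pc,\Qc,\Rc$ be classes of objects, each containing the target of every map out of one of its members. An object of $\M$ is a triple $(V,\ee,\ff)$, where $V\in\V$ and $\ee,\ff$ are truth values such that
\[ V\in\Pc\Rightarrow\ee,\qquad (V\in\Qc\wedge\ee)\Rightarrow\ff. \]
A map $(V,\ee,\ff)\to(V',\ee',\ff')$ is a map $V\to V'$, provided that $\ee\Rightarrow\ee'$ and $\ff\Rightarrow\ff'$. This category is reflective in $\V\times\{\bot<\top\}^2$, so it is complete and cocomplete. We call such a map
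\begin{itemize}
\item a weak equivalence if $V\to V'$ is invertible and $\ff'\Rightarrow(\ff\vee V\in\Rc)$;
\item a cofibration if $\ee'\Rightarrow(\ee\vee V'\in\Pc)$;
\item a fibration if $(\ff'\wedge V\in\Rc)\Rightarrow\ff$.
\end{itemize}
The weak equivalences are the maps inverted by the functor $(V,\ee,\ff)\mapsto(V,\ff\vee V\in\Rc)$, so they satisfy $2$-out-of-$3$. The three classes are closed under retracts. The trivial fibrations are the maps that are invertible on $V$ and have $\ff=\ff'$. The trivial cofibrations are the weak equivalences with $\ee=\ee'$. The two factorizations pass through
\[ (V',\ \ee\vee V'\in\Pc,\ \ff')\qquad\text{and}\qquad (V,\ \ee,\ \ff\vee(\ff'\wedge V\in\Rc)). \]
In each lifting problem, one vertical map is invertible on $V$ and so determines a diagonal in $\V$. The displayed implications show that this diagonal respects $\ee$ and $\ff$. Thus $\M$ is a model category. An object is fibrant when $V\in\Rc\Rightarrow\ff$, and cofibrant when $\ee\Rightarrow V\in\Pc$.
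\end{construction}

Using the reflection, the truth values $\ee,\ff$ and the sets $\Hom(B,V)$ are representable in $\M$. So we may use $\ee$, $\ff$ and strict formulas about $V$ inside strict formulas of $\M$.

\begin{lemma}\label{lem:hidden}
Let $\chi$ be a strict sentence of $\V$ all of whose models lie in $\Pc\cup\Qc\cup\Rc$. Then $\phi=\chi\wedge\ee\wedge\neg\ff$ is invariant.

If $\phi$ is equivalent to $\psi\in\Lc^\M_\lambda(0)$, then some strict sentence $\psi_0$ of $\V$ is true on the models of $\chi$ outside $\Qc\cup\Rc$ and false on those outside $\Pc\cup\Rc$. Its connectives have size less than $\lambda$, its quantifiers bind single variables, and its sorts are $\V$-components of contexts of $\psi$.
\end{lemma}

\begin{proof}
For a fibrant object satisfying $\chi\wedge\neg\ff$ we have $V\in\Pc\cup\Qc$, and therefore $\ee\Leftrightarrow V\in\Pc$. Weak equivalences between fibrant objects preserve $\ff$ and the isomorphism class of $V$. So $\phi$ is invariant.

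Consider a cofibrant $A=(V_A,\ee_A,\ff_A)$ and an object $X=(V,\ee,\bot)$. The set $\Hom(A,X)$ is empty if $\ff_A$ holds, and equals $\Hom(V_A,V)$ otherwise. By induction, $\psi$ is therefore expressed on such objects $X$ by a strict sentence $\psi_0$ about $V$, of the stated form. Now evaluate $\phi$ on the fibrant objects $(V,\top,\bot)$ for $V\notin\Qc\cup\Rc$, and $(V,\bot,\bot)$ for $V\notin\Pc\cup\Rc$.
\end{proof}

\begin{example}[The converse fails for general model categories]
Let $\V$ be the category of Chu spaces \cite{Barr}. An object is a pair of sets $(A,X)$ with a function $m:A\times X\to 2$. A morphism is a pair $f:A\to A'$, $g:X'\to X$ with $m'(fa,x')=m(a,gx')$. Limits are given by limits in $A$ and colimits in $X$, and colimits dually. For a cardinal $K$, let $V_K=(K,K)$ with $m$ the characteristic function of the diagonal. In any morphism $V_K\to V_{K'}$ the maps $f$ and $g$ are mutually inverse, so $K=K'$.

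The object $(1,2)$, with $m$ the projection, represents $A$. The object $(\emptyset,n)$ represents $n^X$. Using these sorts for $n=2,4$, we can define the boolean algebra $2^X$ and the map $A\to2^X$ induced by $m$. Hence a finitary strict sentence $\chi$ says that this map is a bijection onto the atoms. Its models are the $V_K$, up to isomorphism.

If the universe has cardinality $\Omega$, there are $\Omega$ small strict sentences and $2^\Omega$ classes of small cardinals. So some class $\mathcal{K}$ is not of the form $\{K:V_K\models\psi_0\}$. Let $\Pc$ consist of the objects receiving a map from some $V_K$ with $K\in\mathcal{K}$. Define $\Qc$ likewise with $K\notin\mathcal{K}$, and let $\Rc$ be empty. By Lemma~\ref{lem:hidden}, the finite sentence $\phi$ is invariant but is not equivalent to a sentence of $\Lc^\M_\lambda$ for any $\lambda$.
\end{example}

In the last two examples, $\V$ is the category of structures for a signature with function symbols and two unary predicates $M,N$. The classes $\Pc$ and $\Qc$ are unions of classes defined by finite conjunctions of atomic sentences. So $\M$ is the category of models of a finitary universal Horn theory. Its cofibrations are generated by the maps $0\to R$ and $R\sqcup R\to R$, where $R$ represents the underlying set, $M$, $N$ or $\ff$. Thus $\M$ is finitely based.

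The projection $\M\to\V$ preserves finitely presentable objects, since its right adjoint $V\mapsto(V,\top,\top)$ preserves filtered colimits. Consequently, if $\psi\in\Lc^\M_{\lambda,\omega}$, then $\psi_0$ is equivalent to an ordinary $L_{\lambda,\omega}$-sentence in the signature of $\V$.

\begin{example}[Closure under ultraproducts is needed]
Take a constant $o$ and a unary function $s$. Let $\Pc$ be defined by ``$M(s^no)$ for some even $n$'', $\Qc$ by ``$M(s^no)$ for some odd $n$'', and $\Rc$ by ``$N(s^no)$ for all $n$''. Let $\chi$ be $\forall x\,(Mx\vee Nx)$.

Let $V_n$ be $\mathbb{N}$ with zero and successor, with $M=\{n\}$ and $N$ its complement. A finitary sentence has the same truth value in $V_n$ for all large $n$, by the usual Ehrenfeucht--Fra\"iss\'e argument for successor structures. So it cannot detect the parity of $n$. By Lemma~\ref{lem:hidden}, $\M$ does not have $(\omega,\omega)$-definability.
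\end{example}

\begin{example}[The bound on the size is needed]
Take constants $c_n$ for $n<\omega$ and $d_\alpha$ for $\alpha<\omega_1$. Let $\Pc$ be defined by ``$d_\alpha=d_\beta\in M$ for some $\alpha\neq\beta$'', let $\Qc$ be defined likewise with $N$, and let $\Rc$ be empty. Let $\chi$ be
\[ \forall x\,\Bigl((Mx\vee Nx)\wedge\bigvee_{n<\omega}x=c_n\Bigr). \]
Its models are countable, so they lie in $\Pc\cup\Qc$.

An $L_{\omega_1,\omega}$-sentence $\psi_0$ mentions only countably many $d_\alpha$. On the set $\mathbb{N}$, put $c_n=n$, $M=\{0\}$ and $N=\mathbb{N}\setminus\{0\}$, and interpret those $d_\alpha$ by distinct integers greater than $1$. Sending all the other $d_\alpha$ to $0$ gives a model of $\chi$ outside $\Qc$. Sending them all to $1$ gives one outside $\Pc$. The sentence $\psi_0$ does not distinguish the two. So $\M$, which has size $\aleph_1$ and all of whose objects are fibrant, does not have $(\omega_1,\omega)$-definability.
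\end{example}

\end{document}
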